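\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\dr}{\dashrightarrow}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\DeclareMathOperator{\RD}{RD}
\newcommand{\RDrc}{\RD^{\mathrm{rc}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\GL}{GL}
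\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Rationally connected varieties and Hilbert's 13th Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farb and Wolfson proved that Hilbert's 13th Problem, and his Sextic and Octic Conjectures, are each equivalent to a short list of problems in enumerative geometry. We replace these lists by one condition. Each conjecture is equivalent to the corresponding statement for \emph{every} rationally connected variety on which the relevant group acts faithfully, in any dimension and with no versality hypothesis. The group may be replaced by any extension, split or not, with the same nonabelian simple factors. Each conjecture is also equivalent to a version in which a formula may use, at no cost, generic points of arbitrary rationally connected varieties. For the sextic, all of the resolvent degrees involved are equal.
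\end{abstract}

\tableofcontents

\section{Introduction}

Brauer \cite{Br} and Arnol'd--Shimura \cite{AS} attached to each algebraic function an integer, now called its \emph{resolvent degree}: the least $d$ such that it is a composition of algebraic functions of at most $d$ variables. Write $\RD(n)$ for the resolvent degree of a root of the general polynomial of degree $n$. Hilbert \cite{Hi} conjectured that
\[\RD(6)=2,\qquad \RD(7)=3,\qquad \RD(8)=4.\]
These are his Sextic Conjecture, the algebraic form of his 13th Problem, and his Octic Conjecture. All three are open.

Farb and Wolfson \cite[\S 8]{FW} showed that each conjecture is equivalent to several problems of classical geometry, concerning for instance lines on cubic surfaces and bitangents to plane quartics. They proved, one problem at a time, that the Galois closure is a \emph{versal} variety for its Galois group. In this paper we show that for such an equivalence it is enough that the Galois closure be rationally connected. Nothing needs to be known about how the group acts.

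\subsection{Resolvent degree}

Fix an algebraically closed field $k$ of characteristic $0$. Call an extension $F'/F$ of fields over $k$ an \emph{algebraic step of level $d$} if $F'=F(\alpha)$, where $\alpha$ is algebraic over a subfield $k\subset E\subset F$ with $\trdeg_kE\le d$. The resolvent degree $\RD(L/F)$ of a finite extension is the least $d$ for which $L$ embeds over $F$ in the top field of a finite tower of such steps starting at $F$. By the Primitive Element Theorem this agrees with \cite[Definition 2.3]{FW}.

A \emph{rational cover} $Y\dr Z$ is a dominant, generically finite rational map, and $\RD(Y\dr Z):=\RD(k(Y)/k(Z))$. It is at most $\dim Z$. For a finite group $G$, the number $\RD(G)$ is the largest value of $\RD(X\to X/G)$ over all faithful $G$-varieties $X$. It is attained by every faithful linear representation, and $\RD(n)=\RD(S_n)=\RD(A_n)$ for $n\ge5$; see \cite[\S 3]{FW}.

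\subsection{Hilbert's problems}

We consider the five simple groups that occur in \cite[Theorems 8.1--8.5]{FW}. Each is the rotation subgroup of a Weyl group $W$.
\begin{equation}\label{table}
\begin{array}{c|c|c|l}
G & \text{type of }W & h & \text{a problem of resolvent degree }\RD(G)\\ \hline
A_6 & \mathsf{A}_5 & 2 & \text{solving the sextic}\\
A_7 & \mathsf{A}_6 & 3 & \text{solving the septic}\\
A_8 & \mathsf{A}_7 & 4 & \text{solving the octic}\\
W(E_6)^+ & \mathsf{E}_6 & 3 & \text{finding a line on a cubic surface}\\
W(E_7)^+ & \mathsf{E}_7 & 4 & \text{finding a bitangent to a plane quartic}
\end{array}
\end{equation}
In each row it is known that $\RD(G)\le h$; a proof is included in \S\ref{section:normal}. In the first three rows the assertion $\RD(G)=h$ is Hilbert's conjecture. In the fourth row it is the line-finding conjecture of \cite[\S 1.3]{FW}.

\subsection{Enlarging the class of formulas}

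Classical formulas use \emph{accessory irrationalities}: auxiliary quantities such as a point on a quadric or a line on a cubic. We now allow many more of these.

\begin{definition}[{\bf Rationally connected steps}]\label{def:rc}
An extension $F'/F$ is a \emph{rationally connected step} if $F'$ is the function field of a rationally connected $F$-variety. A \emph{mixed tower of level $d$} over $F$ is a finite tower $F=F_0\subset\cdots\subset F_r$ in which each step is either algebraic of level $d$ or rationally connected. For a finite extension $L/F$, let $\RDrc(L/F)$ be the least $d$ for which $L$ embeds over $F$ in the top field of such a tower. For a rational cover put $\RDrc(Y\dr Z):=\RDrc(k(Y)/k(Z))$. For a finite group put $\RDrc(G):=\RDrc(V\to V/G)$, where $V$ is the regular representation.
\end{definition}

There is no bound on the dimension of the varieties used in rationally connected steps, or on the number of parameters in their equations. Thus one may adjoin a generic point of any smooth hypersurface of degree at most $N$ in $\Pb^N$, of any other smooth Fano variety, or of any torsor under a connected linear algebraic group. One may do so repeatedly, between algebraic steps. Clearly $\RDrc\le\RD$. Our basic tool is an inequality in the other direction.

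\begin{theorem}[{\bf Removing rationally connected steps}]\label{thm:remove}
Every rational cover $Y\dr Z$ satisfies
\[\RD(Y\dr Z)\le\max\{\dim Z-1,\ \RDrc(Y\dr Z)\}.\]
\end{theorem}

\subsection{The reach of Hilbert's problems}

The following is our main result.

\begin{theorem}[{\bf Hilbert's problems and rationally connected varieties}]\label{thm:main}
Let $(G,h)$ be as in a row of \eqref{table}. Let $H$ be a finite group that has $G$ as a composition factor, and whose composition factors not isomorphic to $G$ all have resolvent degree less than $h$ (for example, are cyclic or $A_5$). The following statements are equivalent:
\begin{enumerate}
\item\label{m:hilbert} $\RD(G)=h$.
\item\label{m:some} $\RD(X\to X/H)=h$ for some faithful $H$-variety $X$.
\item\label{m:rc} $\RD(X\to X/H)=h$ for every rationally connected faithful $H$-variety $X$.
\item\label{m:sub} $\RD(X\to X/H)=h$ for every smooth faithful $H$-variety $X$ that contains an $H$-stable rationally connected subvariety.
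\item\label{m:tower} $\RDrc(G)=h$.
\end{enumerate}
If $G=A_6$, then all of the resolvent degrees in \ref{m:hilbert}, \ref{m:rc}, \ref{m:sub} and \ref{m:tower} are equal.
\end{theorem}

By \ref{m:some} and \ref{m:rc}, each single rationally connected $X$ gives a statement equivalent to \ref{m:hilbert}.

\begin{examples}\mbox{}
\begin{enumerate}
\item Let $\widetilde{\Mc}\dr\Mc$ be any enumerative problem with monodromy group $S_7$ whose Galois closure is rationally connected. Then $\RD(\widetilde{\Mc}\dr\Mc)=3$ if and only if $\RD(7)=3$. The Galois closures in \cite[Theorems 8.1--8.5]{FW} are all unirational, so the equivalences with Hilbert's conjectures proved there are special cases of Theorem~\ref{thm:main}.
\item Every faithful action of $A_6$ on a smooth Fano variety $X$, and every embedding of $A_6$ in a Cremona group, gives a cover of resolvent degree exactly $\RD(6)$.
\item Take any family of smooth Fano varieties over the space of septics. If $\RD(7)=3$, then the septic cannot be solved with functions of two variables even when a generic point of the corresponding Fano variety is given.
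\item Since $\GL_4(\F_2)\cong A_8$, the Octic Conjecture is equivalent to $\RD(\GL_4(\Z/2^m\Z))=4$ for any one $m\ge1$.
\end{enumerate}
\end{examples}

Some hypothesis on $X$ is needed, and ``uniruled'' is not enough. If $C$ is a faithful $H$-curve and $H$ acts trivially on $\Pb^N$, then $X=C\times\Pb^N$ has $\RD(X\to X/H)=1$.

\subsection{Arbitrary groups}

The invariant $\RDrc$ behaves simply for all finite groups.

\begin{theorem}[{\bf \boldmath$\RDrc$ of a finite group}]\label{thm:group}
Let $H$ be a nontrivial finite group.
\begin{enumerate}
\item\label{g:indep} $\RDrc(X\to X/H)\le\RDrc(H)$ for every faithful $H$-variety $X$, with equality if $X$ is rationally connected.
\item\label{g:JH} $\RDrc(G)\le\RDrc(H)$ for every subquotient $G$ of $H$, and $\RDrc(H)$ is the maximum of $\RDrc(G)$ over the composition factors $G$ of $H$.
\item\label{g:compare} Let $X$ be a rationally connected faithful $H$-variety. If the monodromy group of a rational cover $Y\dr Z$ is a subquotient of $H$, then
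\[\RD(Y\dr Z)\le\max\{\dim Z-1,\ \RD(X\to X/H)\}.\]
\end{enumerate}
\end{theorem}

For $\RD$ itself, the formula in \ref{g:JH} is proved in \cite[Theorem 3.3]{FW} when the composition factors are subgroups of $H$. Farb and Wolfson ask whether that hypothesis is needed. Theorem~\ref{thm:main} removes it when $G=A_6$ and $H$ is as stated there, and does so in the other four rows if $\RD(G)=h$.

It is not known whether $\RD(n)>1$ for some $n$, and it is conjectured in \cite[\S 1.5]{FW} that $\RD(n)\to\infty$. Both questions can be tested on arbitrary rationally connected varieties.

\begin{corollary}[{\bf Growth of resolvent degree}]\label{cor:growth}
For each $n$, let $X_n$ be any rationally connected faithful $S_n$-variety. Then, in $\Z\cup\{\infty\}$,
\[\lim_{n\to\infty}\RDrc(S_n)=\lim_{n\to\infty}\RD(X_n\to X_n/S_n)=\lim_{n\to\infty}\RD(n).\]
\end{corollary}

The method also gives unconditional upper bounds. For example, $\RD(\SL_2(\F_8))\le3$ over $\C$ (Corollary~\ref{cor:sl28}), whereas the inclusions of this group in $A_9$ and $W(E_7)^+$ give only $4$.

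\subsection{What is not proved}

We prove no lower bound on resolvent degree, and we do not improve the known upper bounds on $\RD(n)$. We also fall short of the following statement, which would be the best possible form of Theorem~\ref{thm:main}.

\begin{question}\label{question}
Is $\RD(X\to X/G)=\RD(G)$ for every finite group $G$ and every rationally connected faithful $G$-variety $X$?
\end{question}

Theorem~\ref{thm:main} answers this for $A_6$. For the other four groups in \eqref{table} we obtain only the partial answers in \S\ref{subsection:exact}.

The general case has a strong consequence. If $n\ge5$ and $r(r+1)/2<n$, then the first $r$ elementary symmetric functions cut out a smooth Fano variety of dimension $n-r-1$ in $\Pb^{n-1}$. So Theorem~\ref{thm:group} gives $\RDrc(S_n)\le n-r-1$, and a positive answer to Question~\ref{question} would give $\RD(n)\le n-r-1$. Reichstein and Scavia \cite{RS} ask whether this last bound holds.

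\subsection{Earlier work}

Farb, Kisin and Wolfson \cite{FKW} added congruence covers to the lists of \cite{FW}. G\'omez-Gonz\'ales, Sutherland and Wolfson \cite{GSW}, following Duncan--Reichstein \cite{DR}, characterized versality up to accessory irrationalities by the existence of points on all twisted forms. The proof of Theorem~\ref{thm:main} needs such points only over fields of transcendence degree at most $h$.

Fields closed at level $d$ go back to \cite{AS} and were developed by Reichstein \cite{Re}. Proposition~\ref{prop:special} is a variant of his specialization theorem \cite[\S 5]{Re}. The normal forms in \S\ref{section:normal} use the argument of Bring and Hamilton; for its use with other groups see \cite{Re}.

The work closest in method is the proof by Reichstein and Scavia \cite{RS} that $\RD(n)\le n-2-\lfloor\sqrt{n-2}\rfloor$ for $n\ge5$. In its last step they treat all parameters but one as constants, and solve the Tschirnhaus equations by the count that underlies Tsen's theorem. Lemma~\ref{lemma:points} is the same device, with the theorem of Graber, Harris and Starr \cite{GHS} in place of Tsen's. The contribution of this paper is the use of that lemma on whole towers and on arbitrary group actions.

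\section{Rationally connected steps and rational covers}

In this section we record the formal properties of $\RDrc$ and prove Theorem~\ref{thm:remove}.

\begin{convention}
All fields contain $k$. Varieties are quasi-projective and geometrically integral, and group actions are regular. A variety over a field $F$ is \emph{rationally connected} if a smooth projective model of it over $\overline F$ is rationally connected.
\end{convention}

We use the following facts, valid in characteristic $0$.
\begin{enumerate}
\item[(R1)] Rational connectedness is a birational invariant. It is preserved by field extension, by products and by dominant rational maps. Unirational varieties and smooth Fano varieties are rationally connected \cite[IV.3, V.2.13]{Ko}.
\item[(R2)] In a smooth projective family with connected fibers over a connected base, if one geometric fiber is rationally connected then all are \cite[IV.3.11]{Ko}.
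\item[(R3)] Let $E$ be the function field of a curve over an algebraically closed field, and let $X$ be a smooth projective rationally connected $E$-variety. Then $X(E)$ is nonempty \cite{GHS,dJS}, and hence Zariski dense \cite[IV.6.10]{Ko}.
\end{enumerate}

\subsection{Basic properties}

Algebraic steps of level $0$ are trivial, and $F$ is algebraically closed in any rationally connected step over $F$. So $1\le\RDrc(L/F)\le\RD(L/F)$ whenever $L\ne F$.

\begin{lemma}[{\bf Base change and composition}]\label{lemma:basic}
Let $L/F$ be a finite Galois extension.
\begin{enumerate}
\item\label{b:change} $\RDrc(LF'/F')\le\RDrc(L/F)$ for every extension $F'/F$.
\item\label{b:max} $\RDrc(L/F)=\max\{\RDrc(L/M),\RDrc(M/F)\}$ for every field $F\subset M\subset L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=F_0\subset\cdots\subset F_r$ be a mixed tower of level $d$. We construct a mixed tower $F'=F_0'\subset\cdots\subset F_r'$ of level $d$ with compatible embeddings $F_i\subset F_i'$. If $F_i=F_{i-1}(\alpha)$ is an algebraic step, embed $F_i$ in an algebraic closure of $F_{i-1}'$ over $F_{i-1}$, and put $F_i'=F_{i-1}'(\alpha)$. If $F_i=F_{i-1}(X)$ is a rationally connected step, let $F_i'$ be the function field of the base change of $X$ to $F_{i-1}'$. If $F_r$ contains $L$, then $F_r'$ contains $LF'$. This proves \ref{b:change}.

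In \ref{b:max}, the inequality $\ge$ follows from \ref{b:change} and from $M\subset L$. For the opposite inequality, take a mixed tower over $F$ whose top field $F_r$ contains $M$. Follow it by the base change to $F_r$ of a mixed tower over $M$ whose top field contains $L$.
\end{proof}

\subsection{Fields closed at level $d$}

Let $d\ge1$. A field $K$ is \emph{closed at level $d$} if it contains an algebraic closure of each of its subfields of transcendence degree at most $d$ over $k$. Such a field contains all roots $\sqrt[m]{a}$ of its elements.

For a field $F$, let $F^{(d)}\subset\overline F$ be the union of all towers of algebraic steps of level $d$ over $F$. Conjugates and composita of such towers are again such towers. This gives the following facts; cf.\ \cite[\S 6]{Re}.
\begin{enumerate}
\item[(C1)] $F^{(d)}$ is Galois over $F$, and it is the smallest subfield of $\overline F$ that contains $F$ and is closed at level $d$.
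\item[(C2)] A finite extension $L/F$ embeds in $F^{(d)}$ if and only if $\RD(L/F)\le d$.
\end{enumerate}
An extension of degree at most $e$ has resolvent degree at most $\RD(e)$ \cite[Lemma 2.9, Corollary 3.17]{FW}. Hence:
\begin{enumerate}
\item[(C3)] If $K$ is closed at level $d\ge\RD(e)$, then every polynomial of degree at most $e$ over $K$ splits in $K$.
\end{enumerate}

\begin{lemma}[{\bf Points on rationally connected varieties}]\label{lemma:points}
Let $\Omega$ be closed at level $d$, with $\trdeg_k\Omega\le d+1$. Let $X$ be a smooth projective rationally connected $\Omega$-variety. Then every nonempty open $U\subset X$ has an $\Omega$-point.
\end{lemma}

\begin{proof}
If $\trdeg_k\Omega\le d$, then $\Omega$ is algebraically closed. Otherwise choose a transcendence basis $t_1,\ldots,t_d,t$. The field $\Omega$ contains an algebraic closure $k'$ of $k(t_1,\ldots,t_d)$, and it is algebraic over $k'(t)$. So $X$ and $U$ are defined over a finite extension $E\subset\Omega$ of $k'(t)$. Now apply (R3) to $E$.
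\end{proof}

\subsection{Removing rationally connected steps}

A rationally connected step raises the transcendence degree, so Lemma~\ref{lemma:points} does not apply directly to the later steps of a mixed tower. We therefore specialize the whole tower into one fixed field $\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm:remove}]
Put $F=k(Z)$ and $L=k(Y)$. We may assume that $L\ne F$. Let $d\ge1$ be the right side of the asserted inequality, and let $\Omega=F^{(d)}$. Then $\trdeg_k\Omega\le d+1$. Choose a mixed tower $F=F_0\subset\cdots\subset F_r$ of level $d$ with $L\subset F_r$. We prove the following by induction on $i$.
\begin{quote}
$(*)_i$\quad Every finitely generated $F$-subalgebra $R\subset F_i$ admits an $F$-algebra homomorphism $R\to\Omega$.
\end{quote}
This is clear for $i=0$. Assume $(*)_{i-1}$, and let $R\subset F_i$ be given.

\para{Algebraic steps} Suppose that $F_i=F_{i-1}(\alpha)$, with $\alpha$ algebraic over a subfield $E\subset F_{i-1}$ of transcendence degree at most $d$. Let $g$ be the minimal polynomial of $\alpha$ over $F_{i-1}$. Its roots are algebraic over $E$. So its coefficients generate a $k$-algebra $A$ of transcendence degree at most $d$.

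Choose a finitely generated $F$-subalgebra $R'\subset F_{i-1}$ that contains $A$ and satisfies $R\subset R'[\alpha]\cong R'[T]/(g)$. By induction there is an $F$-algebra homomorphism $\varphi\colon R'\to\Omega$. The domain $\varphi(A)$ has transcendence degree at most $d$ over $k$, so the monic polynomial $\varphi(g)$ has a root in $\Omega$. Hence $\varphi$ extends to $R'[\alpha]$, which contains $R$.

\para{Rationally connected steps} Suppose that $F_i=F_{i-1}(X)$ with $X$ rationally connected. By resolution of singularities we may take $X$ smooth and projective. The finitely many generators of $R$ are regular on some nonempty affine open $U\subset X$. Spread out $X$, $U$ and these functions. We obtain:
\begin{itemize}
\item a finitely generated $F$-algebra $R'$ with fraction field $F_{i-1}$;
\item a smooth projective family $\mathcal X\to\Spec R'$ with geometrically connected fibers and generic fiber $X$; and
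\item an affine open $\mathcal U\subset\mathcal X$ that meets every fiber and satisfies $R\subset\Oc(\mathcal U)$.
\end{itemize}
By induction there is an $F$-algebra homomorphism $\varphi\colon R'\to\Omega$. By (R2), the fiber $\mathcal X_\varphi$ is a smooth projective rationally connected $\Omega$-variety. By Lemma~\ref{lemma:points}, its nonempty open subset $\mathcal U_\varphi$ has an $\Omega$-point. This point is an $F$-algebra homomorphism $\Oc(\mathcal U)\to\Omega$, which we restrict to $R$.

\medskip
This completes the induction. Applying $(*)_r$ to $R=L$ gives an $F$-embedding $L\to\Omega$. By (C2), $\RD(L/F)\le d$.
\end{proof}

\section{Rationally connected steps and finite groups}

In this section we prove Theorem~\ref{thm:group} and Corollary~\ref{cor:growth}. We then extend the lower bound $\RD(X\to X/H)\ge\RDrc(H)$ to varieties that merely contain a stable rationally connected subvariety.

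\subsection{Independence of the variety}

Let $Z$ be a faithful $H$-variety, let $X$ be any $H$-variety, and put $F=k(Z)^H$. The \emph{twist} of $X$ by $Z$ is the $F$-variety
\[X_Z:=(\Spec k(Z)\times X)/H.\]
It becomes isomorphic to $X$ over $k(Z)$, and its function field is $k(Z\times X)^H$. Its $F$-points are the $H$-equivariant rational maps $Z\dr X$; see \cite{DR}.

\begin{proof}[Proof of Theorem~\ref{thm:group}]
\ref{g:indep}. Let $X$ and $Z$ be faithful $H$-varieties, with $X$ rationally connected. Then $X_Z$ is rationally connected, so $F':=k(Z\times X)^H$ is a rationally connected step over $k(Z)^H$. Since $H$ acts faithfully on $k(X)$, Galois theory gives $k(Z\times X)=k(X)F'$. By Lemma~\ref{lemma:basic}(\ref{b:change}), there is a mixed tower over $F'$, of level $\RDrc(X\to X/H)$, whose top field contains $k(Z\times X)$ and hence $k(Z)$. Therefore
\[\RDrc(Z\to Z/H)\le\RDrc(X\to X/H).\]
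Taking for $X$ the regular representation gives the asserted inequality. Taking for $Z$ the regular representation gives the asserted equality.

\ref{g:JH}. Let $V$ be the regular representation of $H$, and let $N\subset H$ be a subgroup. By \ref{g:indep} and Lemma~\ref{lemma:basic}(\ref{b:max}),
\[\RDrc(H)=\max\{\RDrc(N),\ \RDrc(V/N\to V/H)\}.\]
If $N$ is normal, then $V/N$ is a faithful $H/N$-variety, and it is rationally connected by (R1). By \ref{g:indep}, the last term is then $\RDrc(H/N)$. Both assertions follow, the second by induction on the length of a composition series.

\ref{g:compare}. The Galois closure of $Y\dr Z$ is a faithful $G$-variety for a subquotient $G$ of $H$. By \ref{g:indep} and \ref{g:JH},
\[\RDrc(Y\dr Z)\le\RDrc(G)\le\RDrc(H)=\RDrc(X\to X/H)\le\RD(X\to X/H).\]
Now apply Theorem~\ref{thm:remove}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
By Theorem~\ref{thm:group},
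\[\RDrc(S_n)\le\RD(X_n\to X_n/S_n)\le\RD(n),\]
and the two outer terms are nondecreasing in $n$. So it suffices to show that if $\RDrc(S_n)\le d$ for all $n$, then $\RD(n)\le d$ for all $n$.

Under this assumption every rational cover has $\RDrc\le d$, by Theorem~\ref{thm:group}. Let $K$ be closed at level $m\ge d$, and let $F\subset K$ be finitely generated of transcendence degree $m+1$. By Theorem~\ref{thm:remove}, every finite extension of $F$ has resolvent degree at most $m$. So it embeds in $K$, by (C1) and (C2). Thus $K$ is closed at level $m+1$. By induction, every field closed at level $d$ is algebraically closed. By (C2), every finite extension has resolvent degree at most $d$.
\end{proof}

\subsection{Stable subvarieties}

\begin{lemma}[{\bf Puiseux series}]\label{lemma:puiseux}
If $K$ is closed at level $d\ge1$, then so is $P=\bigcup_mK((t^{1/m}))$. Moreover $K$ is algebraically closed in $P$.
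\end{lemma}

\begin{proof}
The second assertion is standard. For the first, let $E\subset P$ be a subfield with $\trdeg_kE\le d$ that is algebraically closed in $P$. We must show that $E$ is algebraically closed.

Since $P$ is henselian for the $t$-adic valuation, so is $E$. The residue field $\kappa\subset K$ of $E$ has transcendence degree at most $d$. It is algebraically closed in $K$, by Hensel's lemma in $P$. As $K$ is closed at level $d$, the field $\kappa$ is algebraically closed. Every element of $K$ has roots of all orders, so the same is true in $P$, and hence in $E$. Thus the value group of $E$ is divisible. A henselian field with divisible value group and algebraically closed residue field of characteristic $0$ is algebraically closed.
\end{proof}

\begin{proposition}[{\bf Specialization}]\label{prop:special}
Let $H$ be a nontrivial finite group, and let $X$ and $Z$ be faithful $H$-varieties, with $X$ smooth. Suppose that there is an $H$-equivariant rational map $Z\dr X$, not necessarily dominant. Then
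\[\RD(Z\to Z/H)\le\RD(X\to X/H).\]
\end{proposition}

\begin{proof}
Put $d=\RD(X\to X/H)\ge1$, $F=k(Z)^H$ and $K=F^{(d)}$. The twist $X_Z$ is smooth and has an $F$-point. Completing the local ring at this point gives an $F$-embedding
\[F':=k(Z\times X)^H\subset F((u_1))\cdots((u_m)),\qquad m=\dim X.\]
Applying Lemma~\ref{lemma:puiseux} $m$ times, we embed $F'$ over $F$ in a field $P\supset K$ that is closed at level $d$ and in which $K$ is algebraically closed.

The field $P$ contains $k(X)^H$. By (C1) and (C2), it contains a copy of $k(X)$ over $k(X)^H$. So it contains a copy of the compositum $k(X)F'=k(Z\times X)$ over $F'$. In particular $k(Z)$ embeds in $P$ over $F$. The image is algebraic over $F$, so it lies in $K$. Now apply (C2).
\end{proof}

\begin{corollary}\label{cor:sub}
Let $H$ be a nontrivial finite group. If a smooth faithful $H$-variety $X$ contains an $H$-stable rationally connected subvariety $R$, then $\RDrc(H)\le\RD(X\to X/H)$.
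\end{corollary}

\begin{proof}
Let $V$ be the regular representation. Then $Z=V\times R$ is a rationally connected faithful $H$-variety, and it maps equivariantly to $X$. By Theorem~\ref{thm:group} and Proposition~\ref{prop:special},
\[\RDrc(H)\le\RD(Z\to Z/H)\le\RD(X\to X/H).\qedhere\]
\end{proof}

\section{Normal forms}\label{section:normal}

To apply Theorem~\ref{thm:remove} to Hilbert's problems, we must first reduce them to covers of dimension $h$, using functions of fewer than $h$ variables.

Fix a row of \eqref{table}, and let $V$ be the reflection representation of $W$. In each case $\dim V=h+3$. Let $q$ and $f$ be the two basic invariants of $W$ of lowest degree. Then $q$ is a nondegenerate quadratic form. The degree $e$ of $f$ is $3$ in type $\mathsf A$, is $5$ in type $\mathsf E_6$, and is $6$ in type $\mathsf E_7$. The basic invariants form a regular sequence, so the locus $\{q=f=0\}\subset\Pb(V)$ has dimension $h$. The classical bounds $\RD(5)=1$ and $\RD(6)\le2$ (see \cite[\S 7.2]{FW}) give
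\begin{equation}\label{eq:e}
\RD(e)\le h-1.
\end{equation}

\begin{proposition}[{\bf Reduction to dimension \boldmath$h$}]\label{prop:normal}
Let $G\subset W$ be a nonabelian simple subgroup with $V^G=0$. Suppose that $\RD(e)\le d<\RD(G)$. Then there is a faithful $G$-variety $Z$ with $\dim Z\le h$ and $\RD(Z\to Z/G)>d$.
\end{proposition}

\begin{proof}
Put $F=k(V)^G$ and $K=F^{(d)}$. Since $\RD(k(V)/F)=\RD(G)>d$, the field $k(V)$ is not contained in $K$. The intersection $k(V)\cap K$ is Galois over $F$ by (C1), and $G$ is simple. So this intersection is $F$. Hence $L:=k(V)K$ is a Galois extension of $K$ with group $G$.

Let $G$ act diagonally on $V\otimes_kL$, and put $V'=(V\otimes_kL)^G$. By Galois descent, $V'$ is a $K$-form of $V\otimes_kL$. The invariants $q$ and $f$ restrict to forms on $V'$ with coefficients in $K$. Since $K$ is closed under square roots and $\dim V'\ge4$, the form $q$ vanishes on a $2$-dimensional subspace of $V'$. On this subspace $f$ is a binary form of degree $e$, so it has a nontrivial zero $v$ by (C3).

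The vector $v$ defines a $G$-equivariant morphism $\Spec L\to\{q=f=0\}\subset\Pb(V)$. Let $Z$ be the closure of its image. Then $Z$ is irreducible and $G$-stable, $\dim Z\le h$, and $k(Z)$ embeds $G$-equivariantly in $L$. As $G$ is perfect and $V^G=0$, the group $G$ fixes no point of $\Pb(V)$. As $G$ is simple, it therefore acts faithfully on $Z$.

Finally, $k(Z)^G\subset L^G=K$. If $\RD(Z\to Z/G)\le d$, then $k(Z)\subset K$ by (C1) and (C2). Then $G$ would act trivially on $k(Z)$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:key}
Let $G\subset W$ be a nonabelian simple subgroup with $V^G=0$. Then
\[\RD(G)\le h\qquad\text{and}\qquad\RD(G)\le\max\{h-1,\ \RDrc(G)\}.\]
In particular these inequalities hold for the five groups in \eqref{table}.
\end{corollary}

\begin{proof}
Let $d$ be the right side of either inequality, and suppose that $\RD(G)>d$. By \eqref{eq:e} and Proposition~\ref{prop:normal}, there is a faithful $G$-variety $Z$ with $\dim Z\le h$ and $\RD(Z\to Z/G)>d$. For $d=h$ this is impossible, since $\RD(Z\to Z/G)\le\dim Z$. In the second case it contradicts Theorems~\ref{thm:remove} and \ref{thm:group}(\ref{g:indep}), which give
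\[\RD(Z\to Z/G)\le\max\{h-1,\ \RDrc(Z\to Z/G)\}\le d.\]
For the last assertion, let $G$ be the rotation subgroup of $W$. It is normal, so $V^G$ is a proper $W$-stable subspace of the irreducible representation $V$. Hence $V^G=0$.
\end{proof}

\begin{corollary}\label{cor:sl28}
For $k=\C$ we have $\RD(\SL_2(\F_8))\le3$.
\end{corollary}

\begin{proof}
The simple group $G=\SL_2(\F_8)=\Sp_2(\F_8)$ is a subgroup of $\Sp_6(\F_2)\cong W(E_7)^+$. Its nontrivial irreducible representations have dimension at least $7$, so $V^G=0$. By Prokhorov \cite[Theorem 1.3]{Pr}, the group $G$ acts faithfully on a rational threefold. So $\RDrc(G)\le3$ by Theorem~\ref{thm:group}(\ref{g:indep}). Now apply Corollary~\ref{cor:key} with $h=4$.
\end{proof}

\section{The equivalence of Hilbert's conjectures to problems on rationally connected varieties}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
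The resolvent degree of a finite group is at most the maximum of the resolvent degrees of its composition factors \cite[Theorem 3.3]{FW}. With Corollary~\ref{cor:key}, this shows that every faithful $H$-variety $X$ satisfies
\begin{equation}\label{eq:upper}
\RD(X\to X/H)\le\RD(H)\le\max\{h-1,\ \RD(G)\}\le h.
\end{equation}
If $X$ is as in \ref{m:rc} or \ref{m:sub}, then Theorem~\ref{thm:group} and Corollary~\ref{cor:sub} give
\begin{equation}\label{eq:lower}
\RDrc(G)\le\RDrc(H)\le\RD(X\to X/H).
\end{equation}

\medskip\noindent{\bf \ref{m:hilbert} implies \ref{m:tower}:} By Corollary~\ref{cor:key}, $h\le\max\{h-1,\RDrc(G)\}$. Also $\RDrc(G)\le\RD(G)=h$.

\medskip\noindent{\bf \ref{m:tower} implies \ref{m:rc} and \ref{m:sub}:} Combine \eqref{eq:upper} and \eqref{eq:lower}.

\medskip\noindent{\bf Each of \ref{m:rc} and \ref{m:sub} implies \ref{m:some}:} Take for $X$ the regular representation of $H$.

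\medskip\noindent{\bf \ref{m:some} implies \ref{m:hilbert}:} This follows from \eqref{eq:upper} and the bound $\RD(G)\le h$.

\medskip
Now let $G=A_6$, so that $h-1=1$. Both $\RD(G)$ and $\RDrc(G)$ are at least $1$. For $X$ as in \ref{m:rc} or \ref{m:sub}, Corollary~\ref{cor:key}, \eqref{eq:lower} and \eqref{eq:upper} give
\[\RD(A_6)\le\RDrc(A_6)\le\RD(X\to X/H)\le\RD(H)\le\RD(A_6).\qedhere\]
\end{proof}

\subsection{Equality of resolvent degrees for the other groups}\label{subsection:exact}

We end with two partial answers to Question~\ref{question}. The first is conditional on a smaller case of Hilbert's conjectures.

\begin{corollary}[{\bf Equality, given a smaller conjecture}]
Let $G$ be $A_7$ or $W(E_6)^+$ and assume that $\RD(6)=2$; or let $G$ be $A_8$ or $W(E_7)^+$ and assume that $\RD(7)=3$. Then
\[\RDrc(G)=\RD(X\to X/G)=\RD(G)\]
for every rationally connected faithful $G$-variety $X$.
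\end{corollary}

\begin{proof}
In the first case $G\supset A_6$, and in the second case $G\supset A_7$. By Theorem~\ref{thm:main}, this subgroup has $\RDrc=h-1$. So $\RDrc(G)\ge h-1$ by Theorem~\ref{thm:group}(\ref{g:JH}), and Corollary~\ref{cor:key} gives $\RD(G)\le\RDrc(G)$. Now use \eqref{eq:lower} with $H=G$.
\end{proof}

The second is unconditional, but restricts the variety.

\begin{proposition}[{\bf Equality for hypersurfaces of low degree}]
Let $(G,h)$ be as in a row of \eqref{table}, and let $U$ be a representation of $G$ of dimension $N+1$. Let $X\subset\Pb(U)$ be a smooth $G$-stable hypersurface of degree $m$ on which $G$ acts faithfully. If $m^{h-1}\le N$, then $\RD(X\to X/G)=\RD(G)$.
\end{proposition}

\begin{proof}
Put $d=\RD(X\to X/G)$. The variety $X$ is Fano and $G\supset A_6$. So Theorems~\ref{thm:group} and \ref{thm:main} give $d\ge\RDrc(A_6)=\RD(6)\ge\RD(e)$. Suppose that $\RD(G)>d$, and take $Z$ as in Proposition~\ref{prop:normal}. Put $F=k(Z)^G$ and $\Omega=F^{(d)}$. Since $G$ is simple and $k(Z)\not\subset\Omega$, we have $k(Z)\cap\Omega=F$.

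As $d\ge1$ and $\dim Z\le h$, the field $\Omega$ has transcendence degree at most $h-1$ over an algebraically closed subfield. By Lang's theorem \cite{La}, every form of degree $m$ over $\Omega$ in more than $m^{h-1}$ variables has a nontrivial zero. Since $G$ is perfect, the equation of $X$ is $G$-invariant. So the twist $X_Z$ is a hypersurface of degree $m$ in $\Pb((U\otimes_kk(Z))^G)\cong\Pb^N_F$, and it has a point over a finite extension $F'\subset\Omega$ of $F$.

The field $k(Z)F'$ is Galois over $F'$ with group $G$. It is therefore the function field of a faithful $G$-variety $Z'$, and the point just found is an equivariant rational map $Z'\dr X$. By Proposition~\ref{prop:special}, $\RD(k(Z)F'/F')\le d$. Hence $k(Z)\subset\Omega$, a contradiction.
\end{proof}

\end{document}
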